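\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[A short proof for the anisotropic Alt-Caffarelli problem]{A short proof of optimal regularity for the anisotropic Alt-Caffarelli problem of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of M\"uller \cite{Mu25}: the anisotropic version of Frehse's observation, and the optimal $C^{2,1}$-regularity and nondegeneracy of minimizers for an anisotropic fourth order Alt-Caffarelli problem in the plane. Both follow from one estimate for Green's function, obtained by freezing the coefficients at the pole. Singular free boundary points are excluded with Taylor's formula, so that semiconvexity, Aleksandrov's theorem and the classification of blow-ups are not needed.
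\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded domain with smooth boundary, let $A\in C^\infty(\overline\Omega;\R^{2\times2}_{sym})$ be uniformly elliptic and put $L:=-\mathrm{div}(A\nabla)$. Given a positive function $u_0\in C^\infty(\overline\Omega)$, we are interested in the minimizers of
\[
 \mathcal E(u):=\int_\Omega (Lu)^2\dd x+|\{u>0\}|
 \quad\text{in}\quad
 \mathcal A(u_0):=\{u\in W^{2,2}(\Omega):u-u_0\in W^{1,2}_0(\Omega)\},
\]
where $|\cdot|$ is the Lebesgue measure. With the Dirichlet energy as its first summand, this would be the problem of Alt and Caffarelli \cite{AC81}, whose minimizers are nonnegative. Minimizers of $\mathcal E$ may change sign, and the central question is whether they cross the zero level with nonzero slope.

For $A=I_2$ the problem was studied by Dipierro, Karakhanyan and Valdinoci \cite{DKV20}. M\"uller proved in \cite{Mu22} that $\nabla u\ne0$ on $\{u=0\}$ and in \cite{Mu24} that $u\in C^{2,1}$. In \cite{Mu25} he extended both results to variable coefficients. Penalizing $|\{u\neq0\}|$ leads to a different theory, for which we refer to \cite{GM23,LN25,DHN26}.

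A key tool in \cite{Mu22} goes back to the work of Frehse \cite{Fr73} and of Caffarelli and Friedman \cite{CF79} on the biharmonic obstacle problem. The fundamental solution $V(z)=\frac1{8\pi}|z|^2\log|z|$ of $\Delta^2$ satisfies
\begin{equation}\label{eq:V}
 D^2V(z)=\frac{\log|z|}{4\pi}\,I_2+\frac1{8\pi}\Big(I_2+2\,\frac{z\otimes z}{|z|^2}\Big),
\end{equation}
so the unbounded part of its Hessian is a multiple of the identity. The argument of \cite{Mu25} first generalizes this \emph{observation of Frehse} to $L^2$, by means of an orthonormal frame of matrices. It continues with the mean value sets of Blank and Hao \cite{BH15}, semiconvexity, a study of the Lebesgue points of $D^2u$, Aleksandrov's theorem, a classification of blow-ups, inner variations and the Lipschitz estimate of \cite{MuSurf} for equations with surface measures. The purpose of this article is to reach the same conclusions without any of these tools. Only classical linear elliptic theory is quoted.

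\subsection{Main results}
The following statements are Theorems 1.1 and 1.2 of \cite{Mu25}.

\begin{theorem}[Frehse's observation for $L^2$]\label{thm:frehse}
Suppose that $u\in W^{2,2}_{loc}(\Omega)$ is a distributional solution of $L^2u=\mu$, where $\mu$ is a finite Radon measure on $\Omega$. Then
\[
 D^2u(x)=-\tfrac12Lu(x)\,A(x)^{-1}+\int_\Omega K(x,y)\dd\mu(y)+H(x)\qquad\text{for a.e. }x\in\Omega .
\]
Here $H\in C^\infty(\Omega;\R^{2\times2}_{sym})$, and the kernel $K:\Omega\times\Omega\to\R^{2\times2}_{sym}$ is Borel measurable, locally bounded and smooth off the diagonal.
\end{theorem}

\begin{theorem}[Regularity of minimizers]\label{thm:main}
Every minimizer $u$ of $\mathcal E$ in $\mathcal A(u_0)$ has the following properties.
\begin{itemize}
\item[(i)] $u\in C^{2,1}(\overline\Omega)\cap C^\infty(\overline\Omega\setminus\{u=0\})$, and $Lu=0$ on $\partial\Omega$.
\item[(ii)] $\nabla u\neq0$ on $\{u=0\}$, and $\{u<0\}$ consists of finitely many $C^{2,1}$-domains, each compactly contained in $\Omega$.
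\item[(iii)] For all $\varphi\in W^{2,2}(\Omega)\cap W^{1,2}_0(\Omega)$ one has
\[
 2\int_\Omega Lu\,L\varphi\dd x=-\int_{\{u=0\}}\frac{\varphi}{|\nabla u|}\dd\cH^1 .
\]
\end{itemize}
\end{theorem}

Both proofs start from Lemma \ref{lem:freeze}: Green's function of $L^2$ differs by a $C^2$-function from the fundamental solution of the operator frozen at the pole. This is the first step of Levi's parametrix method \cite{Le07}, and it reduces Theorem \ref{thm:frehse} to \eqref{eq:V}.

The heart of Theorem \ref{thm:main} is the nonvanishing of the gradient. A minimizer solves $L^2u=-\mu$ for some measure $\mu\geq0$. At a point with $u=0$ and $\nabla u=0$ we consider the logarithmic potential of $\mu$. If it is infinite, then $u$ is positive nearby, so $\mu$ has no mass near the point and the potential is finite after all. If it is finite, then $u$ grows quadratically in some direction. This forces $\mu$ to have an atom at the point, and the potential is infinite after all.

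Several ideas are taken from earlier work. Lemma \ref{lem:mu} follows \cite{DKV20,Mu22,Mu25}. Our two cases correspond to the bad and good points of \cite{Mu25}, where, building on \cite{Mu22}, bad points are shown to be isolated zeros and positive definite blow-ups are excluded because $\mu$ has no atom. The simplification is that a single bound for the Taylor remainder of Green's function covers both cases, and that one direction of growth suffices, so all blow-ups are excluded at once. For the $C^{2,1}$-bound we use the scheme of \cite{Mu24}, which subtracts a Lipschitz profile and derives an equation for $\partial_{ij}u$. We build the profile from $u^+$ instead of the distance to the free boundary. This yields an explicit formula for the singular part of $D^2u$, and with it $C^{3,\alpha}$-regularity of the free boundary (Remark \ref{rem:more}).

Section \ref{sec:prelim} contains the estimate for Green's function and Section \ref{sec:frehse} the proof of Theorem \ref{thm:frehse}. The measure $\mu$ is constructed in Section \ref{sec:var}, and singular points are excluded in Section \ref{sec:nodal}. In Section \ref{sec:reg} we identify $\mu$ and complete the proof of Theorem \ref{thm:main}.

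\section{Preliminaries on the operator $L$}\label{sec:prelim}

We write $S:T:=\mathrm{tr}(S^TT)$ for matrices, so that $-Lf=A:D^2f+a\cdot\nabla f$ with a smooth vector field $a$. We abbreviate
\[
 X:=W^{2,2}(\Omega)\cap W^{1,2}_0(\Omega),\qquad
 \langle f,\varphi\rangle:=\int_\Omega Lf\,L\varphi\dd x,\qquad
 \ell(s):=\log\frac{\mathrm{diam}\,\Omega}{s},
\]
with $\ell(0):=\infty$. Thus $\ell$ is decreasing and $\ell(|x-y|)\ge0$ for $x,y\in\Omega$. Functions in $W^{2,2}(\Omega)\hookrightarrow C^{0,1/2}(\overline\Omega)$ are identified with their continuous representatives.

\subsection{Linear theory}
Besides the weak and strong maximum principles for classical solutions, we use three standard facts, see \cite{ADN59,GT01,Si72,Ta11}. Let $1<p<\infty$.
\begin{itemize}
\item[(E1)] For each integer $k\geq-1$, the map $L:W^{k+2,p}(\Omega)\cap W^{1,p}_0(\Omega)\to W^{k,p}(\Omega)$ is an isomorphism. Here $W^{-1,p}(\Omega)$ is the dual of $W^{1,p'}_0(\Omega)$, with $p'=\frac p{p-1}$.
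\item[(E2)] Let $P$ be an elliptic operator of order $m$ with smooth coefficients on an open set $U\subset\R^n$, and let $f$ be a distribution on $U$. If $Pf$ is smooth, so is $f$. If $Pf\in L^p_{loc}(U)$, then $f\in W^{m,p}_{loc}(U)$, and for $U'\subset\subset U$ one has $\|f\|_{W^{m,p}(U')}\le C(\|Pf\|_{L^p(U)}+\|f\|_{L^p(U)})$.
\item[(E3)] If $f\in W^{1,2}_0(\Omega)$ and $Lf$ is smooth on a relatively open subset of $\overline\Omega$, then $f$ is smooth on that set.
\end{itemize}

\subsection{Green's function}
By (E1), $\langle\cdot,\cdot\rangle$ is a scalar product on $X$ which induces the $W^{2,2}$-topology. For $y\in\Omega$, the Riesz representation theorem gives $G_y\in X$ with
\begin{equation}\label{eq:G}
 \langle G_y,\varphi\rangle=\varphi(y)\qquad\text{for all }\varphi\in X .
\end{equation}
In particular $L^2G_y=\delta_y$. We set $G(x,y):=G_y(x)=\langle G_x,G_y\rangle$.

\begin{lemma}\label{lem:green}
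The function $G$ is symmetric, bounded and continuous on $\Omega\times\Omega$, and it is smooth off the diagonal. Moreover $LG_y>0$ in $\Omega\setminus\{y\}$.
\end{lemma}

\begin{proof}
Since $X\hookrightarrow C^{0,1/2}(\overline\Omega)$, the map $y\mapsto G_y\in X$ is bounded and continuous. This gives the first three properties. Off the diagonal we have $L_x^2G=0$ and, by symmetry, $L_y^2G=0$ in the sense of distributions. The operator $L_x^2+L_y^2$ is elliptic on $\Omega\times\Omega$, so $G$ is smooth there by (E2).

If $0\le f\in C_0^\infty(\Omega)$, the solution $\varphi\in X$ of $L\varphi=f$ is nonnegative, whence $\int_\Omega f\,LG_y\dd x=\varphi(y)\ge0$. So $LG_y\geq0$. In the connected set $\Omega\setminus\{y\}$ the function $LG_y$ is annihilated by $L$, and it does not vanish identically by \eqref{eq:G}. The strong maximum principle shows that it is positive.
\end{proof}

\begin{lemma}[Freezing at the pole]\label{lem:freeze}
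Let $M:=\frac{1}{4\pi\sqrt{\det A}}\,A^{-1}$. Each $G_y$ lies in $C^1(\Omega)$, and for $\Omega'\subset\subset\Omega$ there is a constant $C$ such that
\begin{equation}\label{eq:key}
 |\nabla G_y(x)|+\big|D^2G_y(x)+\ell(|x-y|)\,M(y)\big|\le C
 \qquad\text{for all }y\in\Omega,\ x\in\Omega'\setminus\{y\}.
\end{equation}
\end{lemma}

\begin{proof}
All constants in this proof are independent of $y\in\Omega$. By a linear change of variables, the function
\[
 F_y(x):=\frac{V\big(A(y)^{-1/2}(x-y)\big)}{\sqrt{\det A(y)}}
 \qquad\text{solves}\qquad (A(y):D^2)^2F_y=\delta_y .
\]
It is bounded in $C^1(\overline\Omega)$, and \eqref{eq:V} shows that it satisfies \eqref{eq:key} in place of $G_y$. Moreover $|D^kF_y(x)|\le C|x-y|^{2-k}$ for $k=3,4$, so $F_y\in W^{3,3/2}(\Omega)$. It suffices to bound $G_y-F_y$ in $C^2(\overline{\Omega'})$.

Write $L^2=\sum_{|\alpha|\le4}c_\alpha\partial^\alpha$. As $\sum_{|\alpha|=4}c_\alpha(y)\partial^\alpha=(A(y):D^2)^2$, we have
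\[
 L^2(F_y-G_y)=\sum_{|\alpha|=4}\big(c_\alpha-c_\alpha(y)\big)\partial^\alpha F_y+\sum_{|\alpha|\le3}c_\alpha\partial^\alpha F_y .
\]
The right hand side is a function of modulus at most $C|x-y|^{-1}$. For the second sum this is clear. In the first sum we write $\partial^\alpha=\partial_i\partial^\beta$ and
\[
 \big(c_\alpha-c_\alpha(y)\big)\partial^\alpha F_y
 =\partial_i\big[\big(c_\alpha-c_\alpha(y)\big)\partial^\beta F_y\big]-(\partial_ic_\alpha)\,\partial^\beta F_y .
\]
The square bracket is bounded, and its gradient is at most $C|x-y|^{-1}$ for $x\ne y$. Hence it lies in $W^{1,3/2}(\Omega)$, and no mass appears at $y$.

Thus $F_y-G_y$ and $L^2(F_y-G_y)$ are bounded in $L^{3/2}(\Omega)$. The claim follows from (E2) and the local embedding of $W^{4,3/2}$ into $C^2$.
\end{proof}

\section{Frehse's observation for variable coefficients}\label{sec:frehse}

\begin{proof}[Proof of Theorem \ref{thm:frehse}]
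Put $K(x,x):=0$ and
\[
 K(x,y):=D^2G_y(x)+\tfrac12LG_y(x)\,A(x)^{-1}\qquad\text{for }x\ne y.
\]
This kernel is smooth off the diagonal by Lemma \ref{lem:green}, and hence Borel measurable. Since $M$ is Lipschitz and $|x-y|\,\ell(|x-y|)$ is bounded, we may replace $M(y)$ by $M(x)$ in \eqref{eq:key}. For $x\in\Omega'\subset\subset\Omega$ and $y\in\Omega\setminus\{x\}$ we obtain
\[
 D^2G_y(x)=-\ell(|x-y|)M(x)+O(1),\qquad LG_y(x)=\ell(|x-y|)\,A(x):M(x)+O(1).
\]
Because $\frac12(A:M)A^{-1}=M$, the logarithms cancel and $K$ is bounded on $\Omega'\times\Omega$.

Let $w:=\int_\Omega G_y\dd\mu(y)$. The functions $G_y$ are bounded in $X$, so by Fubini's theorem the weak derivatives of $w$ up to order two may be taken under the integral, and $L^2w=\mu$. Therefore
\[
 D^2w+\tfrac12Lw\,A^{-1}=\int_\Omega K(\cdot,y)\dd\mu(y)\qquad\text{a.e. in }\Omega .
\]
Finally $L^2(u-w)=0$, so $u-w$ is smooth by (E2). The theorem follows with $H:=D^2(u-w)+\frac12L(u-w)A^{-1}$.
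\end{proof}

\section{Variational properties of minimizers}\label{sec:var}

From now on $u\in\mathcal A(u_0)$ is a minimizer and $\Gamma:=\{u=0\}$. Since $u$ is continuous on $\overline\Omega$ and positive on $\partial\Omega$, the sets $\Gamma$ and $\{u\le0\}$ are compact subsets of $\Omega$. Let $h\in C^\infty(\overline\Omega)$ solve $Lh=0$ with $h=u_0$ on $\partial\Omega$. The maximum principle gives $h>0$.

\begin{lemma}\label{lem:mu}
There is a finite Radon measure $\mu\ge0$, supported in $\Gamma$, such that
\begin{equation}\label{eq:mu}
 \langle u,\varphi\rangle=-\int_\Omega\varphi\dd\mu\qquad\text{for all }\varphi\in X.
\end{equation}
It has the following properties.
\begin{itemize}
\item[(i)] $|\{0<u\le t\varphi\}|\le2t\int_\Omega\varphi\dd\mu+t^2\langle\varphi,\varphi\rangle$ whenever $t>0$ and $0\le\varphi\in C_0^\infty(\Omega)$.
\item[(ii)] If $u>0$ almost everywhere in an open set $U\subset\Omega$, then $\mu(U)=0$.
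\item[(iii)] $u\in C^1(\Omega)$ and $u(x)=h(x)-\int_\Omega G_y(x)\dd\mu(y)$ for all $x\in\Omega$. In particular $\mu\ne0$ if $\Gamma\neq\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\varphi\in X$ and $t\in\R$, the inequality $\mathcal E(u)\le\mathcal E(u-t\varphi)$ reads
\begin{equation}\label{eq:min}
 |\{u>0\}|-|\{u>t\varphi\}|\le-2t\langle u,\varphi\rangle+t^2\langle\varphi,\varphi\rangle .
\end{equation}
For $\varphi\ge0$ and $t>0$ the left hand side equals $|\{0<u\le t\varphi\}|\geq0$. Dividing by $t$ and letting $t\downarrow0$ gives $-\langle u,\varphi\rangle\ge0$. A nonnegative distribution is a Radon measure, so we obtain $\mu\geq0$ satisfying \eqref{eq:mu} on $C_0^\infty(\Omega)$, as well as (i).

If the left hand side of \eqref{eq:min} is nonnegative for all small $t$ of either sign, then $\langle u,\varphi\rangle=0$. This applies to $\varphi\in C_0^\infty(U)$ with $U$ as in (ii), which proves (ii). It also applies to every $\varphi\in X$ that vanishes near $\Gamma$. Hence $\mu$ is supported in $\Gamma$ and thus finite. For general $\varphi\in X$ choose $\eta\in C_0^\infty(\Omega)$ with $\eta=1$ near $\Gamma$. Then \eqref{eq:mu} holds for $\eta\varphi\in W^{2,2}_0(\Omega)$ by density, and both of its sides vanish for $(1-\eta)\varphi$.

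Since $u-h\in X$ and $Lh=0$, equations \eqref{eq:G} and \eqref{eq:mu} give
\[
 u(x)-h(x)=\langle u,G_x\rangle=-\int_\Omega G(x,y)\dd\mu(y).
\]
By Lemma \ref{lem:freeze} and dominated convergence, this formula may be differentiated once under the integral, and $u\in C^1(\Omega)$.
\end{proof}

\section{The nodal set}\label{sec:nodal}

\begin{prop}\label{prop:nondeg}
One has $\nabla u\neq0$ on $\Gamma$.
\end{prop}

\begin{proof}
Suppose the contrary. After a translation we have $0\in\Omega$, $u(0)=0$ and $\nabla u(0)=0$. Fix a ball $B_{r_0}\subset\subset\Omega$ centered at $0$. For $x\in B_{r_0}\setminus\{0\}$ and $y\in\Omega$ let
\[
 Q(x,y):=-\frac{G_y(x)-G_y(0)-\nabla G_y(0)\cdot x}{|x|^2}.
\]
Subtracting the first order Taylor polynomials in Lemma \ref{lem:mu}(iii), we find
\begin{equation}\label{eq:taylor}
 \frac{u(x)}{|x|^2}=\frac{D^2h(0)x\cdot x}{2|x|^2}+\int_\Omega Q(x,y)\dd\mu(y)+o(1)\qquad\text{as }x\to0 .
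\end{equation}

\textbf{Step 1.} \emph{There are $c,C>0$, independent of $x$ and $y$, such that}
\begin{equation}\label{eq:Q}
 c\,\ell(|x|+|y|)-C\le Q(x,y)\le C\,\ell(|y|)+C .
\end{equation}
The function $t\mapsto G_y(tx)$ is $C^1$ on $[0,1]$ and smooth except at one point at most, and its second derivative is integrable by \eqref{eq:key}. Taylor's formula with integral remainder and \eqref{eq:key} thus give
\[
 Q(x,y)=\frac{M(y)x\cdot x}{|x|^2}\int_0^1(1-t)\,\ell(|tx-y|)\dd t+O(1).
\]
The integrand is nonnegative, and the factor in front lies between two positive constants. The lower bound now follows from $|tx-y|\le|x|+|y|$. For the upper bound we may assume $y\ne0$. With $s:=|x|/|y|$ we have $|tx-y|\ge|y|\,|1-ts|$, and hence
\[
 \int_0^1\ell(|tx-y|)\dd t\le\ell(|y|)+\frac1s\int_0^s\log\frac1{|1-\tau|}\dd\tau .
\]
The last term is at most $\log2$ if $s\le\frac12$, and at most $\frac2s\le4$ otherwise.

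\textbf{Step 2.} \emph{The potential $I:=\int_\Omega\ell(|y|)\dd\mu(y)$ is finite.}
If $I=\infty$, then \eqref{eq:taylor}, the lower bound in \eqref{eq:Q} and monotone convergence yield $u(x)/|x|^2\to\infty$ as $x\to0$. So $u>0$ in $B_r\setminus\{0\}$ for some $r\in(0,r_0)$. Lemma \ref{lem:mu}(ii) gives $\mu(B_r)=0$, and therefore $I\le\ell(r)\mu(\Omega)<\infty$, a contradiction.

\textbf{Step 3.} \emph{The contradiction.}
Step 2 implies $\mu(\{0\})=0$. For $y\neq0$ the function $G_y$ is smooth near $0$, and by \eqref{eq:Q} and Step 2 we may apply dominated convergence in \eqref{eq:taylor}. For every $z\in\R^2$ we obtain
\[
 \lim_{r\downarrow0}\frac{u(rz)}{r^2}=\tfrac12Sz\cdot z,\qquad\text{where }S:=D^2h(0)-\int_\Omega D^2G_y(0)\dd\mu(y).
\]
Since $\nabla h(0)-\int_\Omega\nabla G_y(0)\dd\mu(y)=\nabla u(0)=0$, the first order terms of $L$ drop out and
\[
 A(0):S=-Lh(0)+\int_\Omega LG_y(0)\dd\mu(y)>0 .
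\]
Here we used $Lh=0$, Lemma \ref{lem:green} and $\mu\ne0$. Thus $S$ has a positive eigenvalue, and the open set $E:=\{z\in B_1:0<\frac12Sz\cdot z<1\}$ is not empty.

As $\mu(\{0\})=0$, there is $0\le\varphi\in C_0^\infty(\Omega)$ with $\varphi=1$ near $0$ and $2\int_\Omega\varphi\dd\mu<|E|$. Each $z\in E$ satisfies $0<u(rz)\le r^2\varphi(rz)$ for all small $r>0$. Fatou's lemma and Lemma \ref{lem:mu}(i) with $t=r^2$ now give
\[
 |E|\le\liminf_{r\downarrow0}\frac{|\{0<u\le r^2\varphi\}|}{r^2}\le2\int_\Omega\varphi\dd\mu<|E| .\qedhere
\]
\end{proof}

\section{The Euler-Lagrange equation}\label{sec:reg}

By Proposition \ref{prop:nondeg}, $\Gamma$ is a compact $C^1$-submanifold of $\Omega$ across which $u$ changes sign. Hence $\sigma:=|\nabla u|^{-1}\cH^1|_\Gamma$ is a finite measure, and we can differentiate $\mathcal E$ directly.

\begin{lemma}\label{lem:EL}
One has $\mu=\frac12\sigma$.
\end{lemma}

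\begin{proof}
Both measures are supported in $\Gamma$, so we may work near a point of $\Gamma$. After relabeling and reflecting the axes, this point is the center of an open rectangle $R=J_1\times J_2\subset\subset\Omega$ with $\partial_2u>0$ on $\overline R$, $u<0$ on the bottom side and $u>0$ on the top side. Let $\varphi\in C_0^\infty(R)$. By the implicit function theorem, for small $|t|$ we have
\[
 \{u+t\varphi>0\}\cap R=\{x\in R:x_2>\gamma(x_1,t)\},
\]
where $\gamma$ is $C^1$ and $\partial_t\gamma(x_1,0)=-(\varphi/\partial_2u)(x_1,\gamma(x_1,0))$. On $\Gamma\cap R$ one has $\mathrm d\cH^1=(|\nabla u|/\partial_2u)\dd x_1$. By minimality and \eqref{eq:mu},
\[
 0=\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}\mathcal E(u+t\varphi)
 =2\langle u,\varphi\rangle-\int_{J_1}\partial_t\gamma(x_1,0)\dd x_1
 =-2\int_\Omega\varphi\dd\mu+\int_\Omega\varphi\dd\sigma.\qedhere
\]
\end{proof}

\subsection{Optimal regularity}
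Fix any $p\in(2,\infty)$.

\begin{lemma}\label{lem:W3p}
One has $u\in W^{3,p}(\Omega)\cap C^\infty(\overline\Omega\setminus\Gamma)$ and $Lu=0$ on $\partial\Omega$.
\end{lemma}

\begin{proof}
The trace theorem on $\{u<0\}$ shows that $\sigma\in W^{-1,p}(\Omega)$. By (E1) there is $v\in W^{1,p}_0(\Omega)$ with $Lv=-\frac12\sigma$. For $\varphi\in X$, Lemma \ref{lem:EL} and \eqref{eq:mu} give
\[
 \int_\Omega v\,L\varphi\dd x=\int_\Omega A\nabla v\cdot\nabla\varphi\dd x=-\frac12\int_\Omega\varphi\dd\sigma=\int_\Omega Lu\,L\varphi\dd x .
\]
As $L$ maps $X$ onto $L^2(\Omega)$, we conclude that $L(u-h)=Lu=v$. So $u\in W^{3,p}(\Omega)$ by (E1). Applying (E3) first to $v$ and then to $u-h$ gives smoothness on $\overline\Omega\setminus\Gamma$.
\end{proof}

In particular $u\in C^2(\overline\Omega)$. We now work in the open neighborhood $U:=\{x\in\Omega:\nabla u(x)\ne0\}$ of $\Gamma$. The space $Y:=W^{2,p}_{loc}(U)\subset C^1(U)$ is closed under products and under division by its positive elements. It contains $\partial_1u$, $\partial_2u$ and
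\[
 q:=A\nabla u\cdot\nabla u>0 .
\]
For distributions on $U$ we write $T_1\equiv T_2$ if $T_1-T_2\in L^p_{loc}(U)$. Let $u^+:=\max\{u,0\}$.

\begin{lemma}\label{lem:jump}
Let $b\in Y$. Then $\partial_{ij}(bu^+)\equiv b\,\partial_iu\,\partial_ju\,\sigma$. Moreover, if $f\in L^1_{loc}(U)$ satisfies $Lf\equiv b\sigma$, then $f+\frac bq\,u^+\in Y$.
\end{lemma}

\begin{proof}
We have $\partial_ju^+=\chi_{\{u>0\}}\partial_ju$, and the outer normal of $\{u>0\}$ along $\Gamma$ is $-\nabla u/|\nabla u|$. The divergence theorem yields
\[
 \partial_{ij}u^+=\chi_{\{u>0\}}\partial_{ij}u+\partial_iu\,\partial_ju\,\sigma .
\]
The product rule, justified by mollifying $b$, gives $\partial_{ij}(bu^+)\equiv b\,\partial_{ij}u^+$ and thus the first claim. Applying it to $b/q$ we find $L(\frac bq u^+)\equiv-A:D^2(\frac bqu^+)\equiv-b\sigma$. Hence $L(f+\frac bqu^+)\in L^p_{loc}(U)$, and (E2) gives the second claim.
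\end{proof}

\begin{prop}\label{prop:hessian}
For $i,j\in\{1,2\}$ one has
\begin{equation}\label{eq:hessian}
 \partial_{ij}u+\frac{\partial_iu\,\partial_ju}{2q^2}\,u^+\in W^{2,p}_{loc}(U).
\end{equation}
\end{prop}

\begin{proof}
Since $L(Lu)=-\frac12\sigma$, Lemma \ref{lem:jump} gives $Lu-\frac1{2q}u^+\in Y$. The commutator of $L$ and $\partial_{ij}$ has order at most three, and $u\in W^{3,p}(\Omega)$. Therefore
\[
 L(\partial_{ij}u)\equiv\partial_{ij}(Lu)\equiv\partial_{ij}\Big(\frac{u^+}{2q}\Big)\equiv\frac{\partial_iu\,\partial_ju}{2q}\,\sigma .
\]
A second application of Lemma \ref{lem:jump} proves \eqref{eq:hessian}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:hessian}, $D^2u$ is locally Lipschitz in $U\supset\Gamma$. Together with Lemma \ref{lem:W3p} and the compactness of $\overline\Omega$, this proves (i). Assertion (iii) is \eqref{eq:mu} combined with Lemma \ref{lem:EL}.

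The first part of (ii) is Proposition \ref{prop:nondeg}. In a rectangle as in the proof of Lemma \ref{lem:EL}, the set $\{u<0\}$ is the subgraph of a $C^2$-function $\gamma=\gamma(x_1)$. Differentiating $u(x_1,\gamma(x_1))=0$ twice gives
\begin{equation}\label{eq:graph}
 \gamma''=-\frac{\partial_{11}u+2\gamma'\,\partial_{12}u+(\gamma')^2\,\partial_{22}u}{\partial_2u},
\end{equation}
so $\gamma\in C^{2,1}$. In particular, every point of the compact set $\{u\le0\}\subset\Omega$ has a neighborhood whose intersection with $\{u<0\}$ is connected. Hence $\{u<0\}$ has finitely many components, their closures are disjoint subsets of $\Omega$, and each of them is a $C^{2,1}$-domain.
\end{proof}

\begin{remark}\label{rem:more}
Formula \eqref{eq:hessian} has two further consequences. First, $u$ is not $C^3$ near any point of $\Gamma$, since otherwise the trace of \eqref{eq:hessian} would show that $u^+$ is $C^1$ there. So the regularity in Theorem \ref{thm:main} is optimal for every minimizer with $\Gamma\neq\emptyset$. Second, $u^+$ vanishes on $\Gamma$, so $D^2u$ agrees on $\Gamma$ with a matrix field of class $C^{1,\alpha}$, where $\alpha=1-\frac2p$. The right hand side of \eqref{eq:graph} is therefore $C^{1,\alpha}$ in $x_1$. As $p$ was arbitrary, $\Gamma$ is of class $C^{3,\alpha}$ for every $\alpha\in(0,1)$.
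\end{remark}

\end{document}
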